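# Radon partitions in the three-dimensional integer lattice and second moments on empty polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Radon number $r(\mathbb Z^3)$ is the least $n$ such that any $n$ points of $\mathbb Z^3$ can be split into two parts whose convex hulls share a point of $\mathbb Z^3$. It is known to be at least $11$, and in 2003 Bezdek and Blokhuis showed that it is at most $17$. In this paper we prove that twelve points always suffice, so that $r(\mathbb Z^3)$ is either $11$ or $12$. We do not decide between these two values. The proof applies the Borsuk–Ulam theorem to the low-order moments of weights carried by empty lattice polytopes.

2020 *Mathematics Subject Classification.* Primary 52A35; Secondary 52B20, 52C07, 55M20.

## 1. Introduction

For a finite set $A\subseteq\mathbb Z^d$ we write
$$[A]=\operatorname{conv}(A)\cap\mathbb Z^d .$$
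A partition $S=A\cup B$ of a finite set $S\subseteq\mathbb Z^d$ is called an *integral Radon partition* if $[A]\cap[B]\neq\emptyset$. Such a partition exists as soon as $[A]\cap[B]\ne\emptyset$ for some disjoint $A,B\subseteq S$. The *Radon number* $r(\mathbb Z^d)$ is the least $n$ such that every $n$-element subset of $\mathbb Z^d$ has an integral Radon partition.

If the common point may be real, then $d+2$ points suffice by Radon's theorem, and Helly's theorem follows from this. The lattice form of Helly's theorem was found in 1973.

**Theorem 1.1** (Doignon [D]). *If any $2^d$ or fewer members of a finite family of convex sets in $\mathbb R^d$ share a point of $\mathbb Z^d$, then all the members do.*

The lattice form of Radon's theorem has turned out to be harder. Its exact value is known only for $d\le2$, where $r(\mathbb Z)=3$ and $r(\mathbb Z^2)=6$. The planar value was obtained by Doignon and, independently, by Onn [O]. For higher dimensions we have the following results.

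**Theorem 1.2.** (i) (cf. Onn [O]) *For $d\ge2$,*
$$5\cdot2^{d-2}+1\le r(\mathbb Z^d)\le d(2^d-1)+3 .$$
*In particular, $11\le r(\mathbb Z^3)\le24$.*

(ii) (Bezdek and Blokhuis [BB]) *$r(\mathbb Z^3)\le17$.*

The number $17=2\cdot2^3+1$ is the least one for which Theorem 1.1 guarantees a lattice point of halfspace depth three, and the proof of (ii) starts from such a point. De Loera, Hogan, Meunier and Mustafa [DHMM] extended that argument to partitions into more parts. Their paper also gives the history of the problem, and [CHJL] places it among abstract convexity spaces. The existence of eleven points in $\mathbb Z^3$ with no integral Radon partition is one of the open targets of the recent computer searches in [XDFLX].

Our method rests on empty lattice polytopes instead of depth. Call a finite set $X\subseteq\mathbb Z^d$ *convex* if $[X]=X$, and *free* if moreover each point of $X$ is a vertex of $\operatorname{conv}(X)$. Every subset of a free set is free. In dimension three, free sets are flat.

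**Theorem 1.3** (Howe's Theorem, see Scarf [S]). *For any free set $X\subseteq\mathbb Z^3$ there is an affine function $\sigma$ mapping $\mathbb Z^3$ onto $\mathbb Z$ such that $\sigma(X)\subseteq\{0,1\}$.*

Our aim is to lower the bound $17$ to $12$. The key point is that $\sigma(\sigma-1)$ is a quadratic polynomial which is nonnegative on $\mathbb Z^3$ and vanishes on $X$. Hence two weights on free sets which have the same moments of order at most two must lie in the same pair of adjacent lattice planes, and there the problem becomes planar.

Polynomials of this form underlie the hypermetric inequalities (cf. [DL]). We also use the theorem of Edelman and Reiner [ER] that the complex of free sets is contractible. The use of the Borsuk–Ulam theorem for results of Radon type goes back to Bajmóczy and Bárány [BaBa].

Section 2 contains our main results. In Section 3 we derive them from a more general theorem, which is proved in Section 4.

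## 2. Radon Partitions in $\mathbb Z^3$

**Theorem 2.1** (Main Theorem). *Every set of twelve points in $\mathbb Z^3$ has an integral Radon partition.*

**Corollary 2.1.** *We have $r(\mathbb Z^3)\in\{11,12\}$.*

*Proof.* Combine Theorem 2.1 with Theorem 1.2(i). ∎

*Remark* 2.1. The known lower bound is easy to check. The points
$$(0,0),\ (1,0),\ (3,2),\ (2,3),\ (0,1)$$
are the vertices of a convex pentagon whose diagonals contain no lattice points besides their ends. In any partition one part has at most two points, so these five points have no integral Radon partition. Copies of them in two adjacent lattice planes of $\mathbb Z^3$ give ten points with no integral Radon partition.

In this example there are two disjoint subsets whose convex hulls cross in each of two adjacent planes. Our second theorem shows that every example has this feature.

**Theorem 2.2.** *Let $S\subseteq\mathbb Z^3$ consist of ten points and have no integral Radon partition. Then there are disjoint $A,B\subseteq S$ and an affine function $\sigma$ mapping $\mathbb Z^3$ onto $\mathbb Z$ such that $\operatorname{conv}(A)\cap\operatorname{conv}(B)$ meets both of the planes $\sigma=0$ and $\sigma=1$.*

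*Remark* 2.2. If $r(\mathbb Z^3)=12$, then Theorem 2.2 applies to each ten-point subset of an extremal set.

## 3. A General Theorem and its Consequences

By a *weight* on $\mathbb Z^d$ we mean a function $y:\mathbb Z^d\to[0,\infty)$ with finite support. It is *free* if its support is free. For a finitely supported real function $\mu$ on $\mathbb Z^d$ and a polynomial $g$, we put
$$\mu(g)=\sum_{v\in\mathbb Z^d}\mu(v)g(v).$$

A *slab* is an affine function $\sigma$ mapping $\mathbb Z^3$ onto $\mathbb Z$. We regard $\sigma$ and $1-\sigma$ as the same slab, and fix one of the two as its representative.

Let $H$ be the space of real harmonic polynomials of degree at most two in three variables. Note that $\dim H=9$.

**Theorem 3.1.** *Let $S\subseteq\mathbb Z^3$ be a finite nonempty set with no integral Radon partition, and let $\mathbb S$ be the unit sphere of $\mathbb R^S$. For $\xi\in\mathbb S$ set $A_\xi=\{a\in S:\ \xi_a>0\}$.*

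(i) *There are free weights $y_\xi$, depending continuously on $\xi\in\mathbb S$, such that $\operatorname{supp}y_\xi\subseteq[A_\xi]$, and $y_\xi\neq0$ whenever $A_\xi\ne\emptyset$.*

*Given such weights, put*
$$Z=\{\xi\in\mathbb S:\ y_\xi(g)=y_{-\xi}(g)\ \text{for all}\ g\in H\}.\tag{3.1}$$

(ii) *For each $\xi\in Z$ there is a slab $\sigma$ such that $\operatorname{conv}(A_\xi)\cap\operatorname{conv}(A_{-\xi})$ meets both of the planes $\sigma=0$ and $\sigma=1$.*

(iii) *There is a continuous map $\Phi:Z\to\mathbb C\setminus\{0\}$ with $\Phi(-\xi)=-\Phi(\xi)$.*

Choose a basis $g_1,\dots,g_9$ of $H$. Then $Z$ is the zero set of the continuous odd map
$$G:\mathbb S\to\mathbb R^9,\qquad G(\xi)=\big(y_\xi(g_i)-y_{-\xi}(g_i)\big)_{i=1}^9 .$$
By the Borsuk–Ulam theorem (see, e.g., [M]), every continuous odd map from the $n$-dimensional sphere to $\mathbb R^n$ has a zero.

*Proof of Theorem 2.1.* Suppose that $|S|=12$ and that $S$ has no integral Radon partition. By Tietze's theorem, $\Phi$ extends to a continuous map $\Psi:\mathbb S\to\mathbb C$. Replacing $\Psi(\xi)$ by $(\Psi(\xi)-\Psi(-\xi))/2$, we may assume that $\Psi$ is odd. Then
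$$(G,\Psi):\mathbb S\to\mathbb R^9\times\mathbb C\cong\mathbb R^{11}$$
is continuous and odd, and has no zero. This is impossible since $\dim\mathbb S=11$. ∎

*Proof of Theorem 2.2.* Here $\dim\mathbb S=9$, so $G$ has a zero $\xi$. Apply Theorem 3.1(ii) and take $A=A_\xi$, $B=A_{-\xi}$. ∎

*Remark* 3.1. A real-valued $\Phi$ in part (iii) would give $r(\mathbb Z^3)=11$. We have not been able to construct one.

## 4. Proof of Theorem 3.1

For a convex set $X\subseteq\mathbb Z^d$, let $K(X)$ be the set of free weights of total mass one supported in $X$. This is a finite simplicial complex whose simplices correspond to the nonempty free subsets of $X$. We include a short proof of the next lemma.

**Lemma 4.1** (Edelman and Reiner [ER]). *If $X$ is convex and nonempty, then $K(X)$ is contractible.*

*Proof.* The poset of nonempty convex subsets of $X$ has a largest element, so its order complex is contractible. Delete the non-free members one at a time, in order of decreasing size.

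When $C$ is deleted it is maximal among the remaining members. Its link is the order complex of the poset $\mathcal P_C$ of all nonempty proper convex subsets of $C$. Pick $z\in C$ which is not a vertex of $\operatorname{conv}(C)$. Each $D\in\mathcal P_C$ misses a vertex of $\operatorname{conv}(C)$, and $[D\cup\{z\}]$ misses the same vertex. Thus $D\mapsto[D\cup\{z\}]$ is an order-preserving map of $\mathcal P_C$ to itself, and
$$D\subseteq[D\cup\{z\}]\supseteq\{z\}.$$
Comparable order-preserving maps are homotopic, so the link is contractible. Hence the deletion does not change the homotopy type.

The complex left at the end is the barycentric subdivision of $K(X)$. ∎

**Lemma 4.2.** *Let $y,y'$ be nonzero free weights on $\mathbb Z^2$ with disjoint supports, and suppose that $\mu=y-y'$ vanishes on all affine functions. Then the quadratic form $\lambda\mapsto\mu(\lambda^2)$ on the space of linear forms takes both signs.*

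*Proof.* We first note that every free subset of $\mathbb Z^2$ lies in $\{0,1\}^2$ in suitable affine lattice coordinates. This is clear for at most two points. Any three of its points span a triangle of area $1/2$ by Pick's theorem, so we may take three of them to be $(0,0),(1,0),(0,1)$. A further point $(a,b)$ satisfies $|a|=|b|=|a+b-1|=1$, so it is $(1,1)$, $(1,-1)$ or $(-1,1)$. Each of these completes a fundamental parallelogram. No two of them can occur together, since their midpoint is a lattice point.

Choose such coordinates $x_1,x_2$ for $\operatorname{supp}y$. The value $\mu(\lambda^2)$ is not changed by adding a constant to $\lambda$, and
$$\mu(x_i^2)=\mu(x_i(x_i-1))=-y'(x_i(x_i-1))\le0\qquad(i=1,2).$$
If both values are zero, then $y'$ is also supported in $\{0,1\}^2$. In that case $\mu=c(-1)^{x_1+x_2}$ on $\{0,1\}^2$ with $c\ne0$, and $\mu((x_1\pm x_2)^2)=\pm2c$.

So the form always takes a negative value. Exchanging $y$ and $y'$, we see that it also takes a positive value. ∎

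For a slab $\sigma$, let $\ell_\sigma\in\mathbb Z^3$ be its gradient and put $q_\sigma=\sigma(\sigma-1)$. Then $q_\sigma\ge0$ on $\mathbb Z^3$. We say that a weight $y$ *lies in* $\sigma$ if $y(q_\sigma)=0$, that is, if $\sigma\in\{0,1\}$ on $\operatorname{supp}y$. Let $E$ and $O$ be the sets of points of $\{0,1\}^3$ with even and odd coordinate sum respectively.

**Lemma 4.3.** *Let $y,y'$ be free weights on $\mathbb Z^3$ with disjoint supports, not both zero, and suppose that $\mu=y-y'$ vanishes on $H$. For $a,b,c\in\mathbb R^3$ put*
$$T(a,b,c)=\mu\big((a\cdot x)(b\cdot x)(c\cdot x)\big).$$

(i) *$\mu$ vanishes on all polynomials of degree at most two. The weights $y$ and $y'$ lie in the same slabs, and there is at least one such slab.*

(ii) *Let $y$ lie in $\sigma$. On each of the planes $\sigma=0$ and $\sigma=1$, the restrictions of $y$ and $y'$ are nonzero and have the same barycenter. Moreover $T(\ell_\sigma,\ell_\sigma,\cdot)=0$, and the form $T(\ell_\sigma,\cdot,\cdot)$ is indefinite on $\ell_\sigma^\perp$.*

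(iii) *Let $y$ lie in two distinct slabs $\sigma,\tau$. Then $\ell_\sigma,\ell_\tau$ are linearly independent, and $T(\ell_\sigma,\ell_\tau,n)\ne0$ for any $n\neq0$ orthogonal to both.*

(iv) *Let $y$ lie in three distinct slabs $\sigma_1,\sigma_2,\sigma_3$. Then these are affine lattice coordinates on $\mathbb Z^3$, and in these coordinates the supports of $y$ and $y'$ are $E$ and $O$ in some order. Also, $y$ lies in no other slab.*

*Proof.* (i) There is a constant $c$ such that $\mu(g)=c\nabla^2g$ whenever $\deg g\le2$. By Theorem 1.3, $y$ lies in some slab $\sigma$. Hence
$$2c|\ell_\sigma|^2=\mu(q_\sigma)=-y'(q_\sigma)\le0 .$$
The same argument for $y'$ gives $c\ge0$. So $c=0$, and $y(q_\tau)=y'(q_\tau)$ for every slab $\tau$.

(ii) Write $\mu=\mu_0+\mu_1$, where $\mu_t$ is supported in the plane $\sigma=t$. For affine $g$ we have $\mu_1(g)=\mu(\sigma g)=0$, and hence also $\mu_0(g)=0$.

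If one $\mu_t$ were zero, then $y$ and $y'$ would both be supported in the other plane, because their supports are disjoint. Lemma 4.2 would then contradict (i). This proves the first assertion.

By (i), we may add constants to the three linear factors in the definition of $T$. Therefore
$$T(\ell_\sigma,\ell_\sigma,a)=\mu\big(q_\sigma\,(a\cdot x)\big)=0,\qquad T(\ell_\sigma,a,a)=\mu\big(\sigma\,(a\cdot x)^2\big)=\mu_1\big((a\cdot x)^2\big).$$
The last form is indefinite on $\ell_\sigma^\perp$, by Lemma 4.2 applied in the plane $\sigma=1$.

(iii) Two distinct slabs with parallel gradients share at most one lattice plane, so (ii) shows that $\ell_\sigma,\ell_\tau$ are independent. Let $u$ be the orthogonal projection of $\ell_\tau$ to $\ell_\sigma^\perp$. Then $u,n$ is a basis of $\ell_\sigma^\perp$. Applying (ii) to both slabs, we get
$$T(\ell_\sigma,u,u)=T(\ell_\sigma,\ell_\tau,\ell_\tau)=0,\qquad T(\ell_\sigma,u,n)=T(\ell_\sigma,\ell_\tau,n).\tag{4.1}$$
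An indefinite binary form is nondegenerate, so the second value is nonzero.

(iv) Write $\ell_i=\ell_{\sigma_i}$, and let $n\ne0$ be orthogonal to $\ell_1,\ell_2$. If $\ell_3=a\ell_1+b\ell_2$, then $ab\neq0$ by (iii), and
$$0=T(\ell_3,\ell_3,n)=2ab\,T(\ell_1,\ell_2,n),$$
which contradicts (iii). So the three gradients are independent.

Now $\mu$ is carried by the eight points of $\mathbb R^3$ at which all $\sigma_i\in\{0,1\}$. By (i), it equals $c(-1)^{\sigma_1+\sigma_2+\sigma_3}$ there, with $c\ne0$. Thus all eight points belong to $\mathbb Z^3$. It follows that $(\sigma_1,\sigma_2,\sigma_3)$ maps $\mathbb Z^3$ bijectively onto $\mathbb Z^3$, and that the supports are as stated.

Any slab in which $y$ lies takes only the values $0$ and $1$ on all eight points, by (i). It is therefore one of $\sigma_1,\sigma_2,\sigma_3$. ∎

The case in part (iv) needs separate treatment. For $v\in\mathbb Z^3$, let $\pi(v)$ be the nearest point of $\{0,1\}^3$, and put $d_i(v)=|v_i-\pi(v)_i|$. Write $q_i=x_i(x_i-1)$, so that
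$$q_i(v)=d_i(v)\,(d_i(v)+1).$$
For $z\in\{0,1\}^3$, let $z^i$ be the vertex obtained by changing the $i$th coordinate, and let $z^{ij}=(z^i)^j$. A direct check gives
$$\Big(1+\sum_{i=1}^3d_i(v)\Big)\pi(v)=v+\sum_{i=1}^3d_i(v)\,\pi(v)^i .\tag{4.2}$$

**Lemma 4.4.** *Suppose that $S\subseteq\mathbb Z^3$ has no integral Radon partition. Let $A,B\subseteq S$ be disjoint, with $E\subseteq[A]$ and $O\subseteq[B]$. Then*
$$A=\{a\in S:\ \pi(a)\in E\}\quad\text{and}\quad B=S\setminus A .$$

*Proof.* Let $a\in S$ with $\pi(a)\in E$. By (4.2), $\pi(a)\in[B\cup\{a\}]$. As $\pi(a)\in[A]$, the sets $A$ and $B\cup\{a\}$ cannot be disjoint, so $a\in A$. In the same way, $\pi(a)\in O$ forces $a\in B$. ∎

**Lemma 4.5.** *Let $P\subseteq\mathbb R^3$ be a convex polytope which contains $E$ and is disjoint from $O$. Then the indices can be labelled $\{i,j,k\}=\{1,2,3\}$ so that no free weight $y$ with $E\subseteq\operatorname{supp}y\subseteq P$ satisfies*
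$$y(q_i)=y(q_j)>y(q_k)=0 .\tag{4.3}$$

*Proof.* Say that $v\in\mathbb Z^3$ has *type* $i$ if $d_i(v)>d_j(v)$ for both $j\ne i$. Let $V_i$ be the set of those $z\in E$ with $z=\pi(v)$ for some $v\in P\cap\mathbb Z^3$ of type $i$.

For each $o\in O$ we separate $o$ strictly from $P$. This gives real numbers $\alpha_1(o),\alpha_2(o),\alpha_3(o)$ with
$$\sum_{i=1}^3\alpha_i(o)(1-2o_i)(x_i-o_i)>0\quad\text{for all}\ x\in P.$$
Taking $x=o^i\in E$, we see that each $\alpha_i(o)$ is positive.

Let $v\in P\cap\mathbb Z^3$ have type $i$, with $z=\pi(v)\in E$. For $\{i,j,k\}=\{1,2,3\}$ and $o=z^j$, the inequality at $v$ reads
$$\alpha_j(o)(1+d_j(v))>\alpha_i(o)d_i(v)+\alpha_k(o)d_k(v).$$
Since $d_i(v)\ge1+d_j(v)$, we obtain
$$\alpha_i(z^j)<\alpha_j(z^j)\qquad\text{for}\ z\in V_i\ \text{and}\ j\ne i.\tag{4.4}$$
This has two consequences.

(a) *If $z\in V_i$ and $j\ne i$, then $z^{ij}\notin V_j$.* Otherwise (4.4) gives both $\alpha_i(o)<\alpha_j(o)$ and $\alpha_j(o)<\alpha_i(o)$ at $o=z^j$.

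(b) *There are no three distinct points $z_1\in V_1$, $z_2\in V_2$, $z_3\in V_3$.* Indeed, three distinct points of $E$ are the neighbours of a single $o\in O$, so $z_i=o^{p(i)}$ for some permutation $p$. If $p$ is the identity, then $z_2=z_1^{12}$, contrary to (a). Otherwise (4.4) gives $\alpha_i(o)<\alpha_{p(i)}(o)$ for every $i$ in a nontrivial cycle of $p$, which is impossible.

Now suppose that the lemma fails. Fix any labelling $\{i,j,k\}=\{1,2,3\}$, and take a free weight $y$ which satisfies (4.3) and whose support $F$ has $E\subseteq F\subseteq P$. We claim that there are distinct points $z\in V_i$ and $z'\in V_j$.

Each $v\in F\setminus E$ lies in one of the planes $x_k=0$ and $x_k=1$. That plane contains two points of $E$. After a reflection $x_i\mapsto1-x_i$ if necessary, these are $(0,0)$ and $(1,1)$ in the coordinates $(x_i,x_j)$. As $F$ is free, they span with $v$ a triangle of area $1/2$. So $v$ is $(a+1,a)$ or $(a,a+1)$ for some $a\in\mathbb Z$, and $a\ne0$ because $v\notin O$. It follows that
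$$\pi(v)\in E,\qquad |d_i(v)-d_j(v)|=1,\qquad d_k(v)=0 .$$
Thus $v$ has type $i$ or type $j$, according as $q_i(v)>q_j(v)$ or $q_i(v)<q_j(v)$.

By (4.3), $F$ therefore contains a point $v$ of type $i$ and a point $w$ of type $j$. Suppose that $\pi(v)=\pi(w)$. Then $v,w$ lie in the same plane, and by symmetry we may assume that
$$\pi(v)=(0,0),\qquad v=(-a-1,-a),\qquad w=(-b,-b-1)$$
with $a,b\ge0$. But then $v+w+(a+b+1)(1,1)=(0,0)$, so $\pi(v)$ is not a vertex of $\operatorname{conv}(F)$. This contradiction proves the claim.

Hence any two of $V_1,V_2,V_3$ have distinct representatives, while by (b) the three together do not. By Hall's theorem, $V_1\cup V_2\cup V_3$ has just two elements, say $z$ and $z^{ij}$. Distinct representatives of $V_i$ and $V_j$ now contradict (a). ∎

**Proof of Theorem 3.1.** (i) For $\emptyset\ne A\subseteq S$, let $\Delta_A\subseteq\mathbb R^S$ be the simplex of probability vectors supported in $A$. We construct a continuous map $\rho$ on $\Delta_S$ with $\rho(\Delta_A)\subseteq K([A])$ for all $A$, by induction on the faces. Send each vertex $a$ to the unit mass at $a$. If $\rho$ is defined on the boundary of $\Delta_A$, then it maps this boundary into $K([A])$, and so it extends over $\Delta_A$ by Lemma 4.1.

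Let $\xi^+$ be the positive part of $\xi$, and let $m(\xi)$ be the sum of its coordinates. Set $y_\xi=m(\xi)\rho(\xi^+/m(\xi))$ if $m(\xi)>0$, and $y_\xi=0$ otherwise. These weights have the required properties.

(ii) As $S$ has no integral Radon partition, $y_\xi$ and $y_{-\xi}$ have disjoint supports, and they are not both zero. So Lemma 4.3 applies to them for every $\xi\in Z$. The two common barycenters in Lemma 4.3(ii) lie in $\operatorname{conv}(A_\xi)\cap\operatorname{conv}(A_{-\xi})$.

(iii) We may assume that $Z\neq\emptyset$. For $\xi\in Z$, let $T_\xi$ be the form $T$ of Lemma 4.3 for $\mu=y_\xi-y_{-\xi}$. It is continuous and odd in $\xi$.

Let $\Sigma$ be the set of slabs in which some $y_\xi$ with $\xi\in Z$ lies. This set is finite, since only finitely many supports occur and each lies in at most three slabs. For $\sigma\in\Sigma$ and $\xi\in Z$, put $\varepsilon_\sigma(\xi)=y_\xi(q_\sigma)$. By Lemma 4.3(i), these continuous functions are even, and
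$$\min_{\sigma\in\Sigma}\varepsilon_\sigma(\xi)=0\quad\text{for all}\ \xi\in Z.\tag{4.5}$$

*Step 1: an odd map for each slab.* Fix an orthonormal basis $u_1,u_2$ of $\ell_\sigma^\perp$, and define the continuous odd map $\varphi_\sigma:Z\to\mathbb C$ by
$$\varphi_\sigma(\xi)=T_\xi(\ell_\sigma,u_1,u_1)-T_\xi(\ell_\sigma,u_2,u_2)+2\sqrt{-1}\,T_\xi(\ell_\sigma,u_1,u_2).$$
It vanishes exactly when $T_\xi(\ell_\sigma,\cdot,\cdot)$ is a multiple of the inner product on $\ell_\sigma^\perp$. By Lemma 4.3(ii), $\varphi_\sigma(\xi)\ne0$ whenever $\varepsilon_\sigma(\xi)=0$.

Let $\sigma,\tau\in\Sigma$ have independent gradients. Fix a vector $n_{\sigma\tau}=n_{\tau\sigma}\ne0$ orthogonal to both, let $u_{\sigma\tau}$ be the orthogonal projection of $\ell_\tau$ to $\ell_\sigma^\perp$, and put
$$s_{\sigma\tau}(\xi)=T_\xi(\ell_\sigma,u_{\sigma\tau},n_{\sigma\tau}).$$
Since $u_{\sigma\tau}\perp n_{\sigma\tau}$, there is a nonzero real-linear functional $L_{\sigma\tau}$ on $\mathbb C$ with
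$$s_{\sigma\tau}=L_{\sigma\tau}\circ\varphi_\sigma .\tag{4.6}$$
If $\varepsilon_\sigma(\xi)=\varepsilon_\tau(\xi)=0$, then $s_{\sigma\tau}(\xi)=s_{\tau\sigma}(\xi)\ne0$, by (4.1) and Lemma 4.3(iii).

*Step 2: a cover without triple points.* For a three-element set $\kappa\subseteq\Sigma$, let $Z_\kappa$ be the set of $\xi\in Z$ with $\varepsilon_\sigma(\xi)=0$ for all $\sigma\in\kappa$. We consider only those $\kappa$ with $Z_\kappa\ne\emptyset$. These compact symmetric sets are pairwise disjoint by Lemma 4.3(iv).

Use the three slabs in $\kappa$ as lattice coordinates, and put $A_\kappa=\{a\in S:\pi(a)\in E\}$. Let $\xi\in Z_\kappa$. By Lemmas 4.3(iv) and 4.4, one of the two points $\zeta=\pm\xi$ satisfies
$$A_\zeta=A_\kappa,\qquad A_{-\zeta}=S\setminus A_\kappa,\qquad E\subseteq\operatorname{supp}y_\zeta ,\tag{4.7}$$
and $O\subseteq[S\setminus A_\kappa]$. In particular, $\operatorname{conv}(A_\kappa)$ contains $E$ and is disjoint from $O$. Let $k(\kappa)\in\kappa$ be the slab labelled $k$ in Lemma 4.5 for $P=\operatorname{conv}(A_\kappa)$.

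Condition (4.7) is open in $\zeta$, because it leaves no coordinate of $\zeta$ equal to zero. So we can choose pairwise disjoint symmetric open neighbourhoods $U_\kappa$ of $Z_\kappa$ in $Z$ such that every $\xi\in U_\kappa$ has the following properties:

1. one of $\zeta=\pm\xi$ satisfies (4.7);
2. $s_{\sigma\tau}(\xi)\,s_{\tau\sigma}(\xi)>0$ for all distinct $\sigma,\tau\in\kappa$;
3. $\varepsilon_\sigma(\xi)<\varepsilon_\tau(\xi)$ for all $\sigma\in\kappa$ and $\tau\in\Sigma\setminus\kappa$.

Take even continuous functions $\eta_\kappa\ge0$ on $Z$ which are positive on $Z_\kappa$ and vanish outside $U_\kappa$. Define
$$h_\sigma=\varepsilon_\sigma+\sum_{\kappa:\,k(\kappa)=\sigma}\eta_\kappa,\qquad C_\sigma=\Big\{\xi\in Z:\ h_\sigma(\xi)=\min_{\tau\in\Sigma}h_\tau(\xi)\Big\}.$$
The sets $C_\sigma$ are closed and symmetric, and they cover $Z$. We claim that:

(α) $\varphi_\sigma\neq0$ on $C_\sigma$;

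(β) if $\sigma\ne\tau$ and $\xi\in C_\sigma\cap C_\tau$, then $\ell_\sigma,\ell_\tau$ are independent and $s_{\sigma\tau}(\xi)s_{\tau\sigma}(\xi)>0$;

(γ) no point belongs to three of the sets $C_\sigma$.

If $\xi$ is in no $U_\kappa$, then by (4.5) we have $\xi\in C_\sigma$ exactly when $\varepsilon_\sigma(\xi)=0$. Here (α) and (β) follow from Step 1 and Lemma 4.3(iii), and (γ) holds because $\xi$ is in no $Z_\kappa$.

Now let $\xi\in U_\kappa$. Write $\kappa=\{i,j,k\}$ with $k=k(\kappa)$. By property 3, $\xi\in C_\sigma$ is possible only for $\sigma\in\kappa$. So (α) and (β) follow from property 2 and (4.6). If $\xi\in C_i\cap C_j\cap C_k$, then
$$\varepsilon_i(\xi)=\varepsilon_j(\xi)=\varepsilon_k(\xi)+\eta_\kappa(\xi),$$
and hence $\varepsilon_k(\xi)=0$ by (4.5) and property 3. If $\eta_\kappa(\xi)=0$, then $\xi\in Z_\kappa$, where $\eta_\kappa$ is positive. If $\eta_\kappa(\xi)>0$, then the weight $y_\zeta$ from property 1 satisfies (4.3), contrary to the choice of $k(\kappa)$. This proves (γ).

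*Step 3: gluing.* For $\sigma\ne\tau$, property (β) lets us define a continuous odd function on $C_\sigma\cap C_\tau$ by
$$\omega_{\sigma\tau}=\omega_{\tau\sigma}=\operatorname{sgn}s_{\sigma\tau}=\operatorname{sgn}s_{\tau\sigma}.$$
The product $\omega_{\sigma\tau}\varphi_\sigma$ is even, and by (4.6) it takes values in the open half-plane $L_{\sigma\tau}>0$. So it has an even continuous argument on $C_\sigma\cap C_\tau$.

For fixed $\sigma$, the co
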